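# Which strata detect nef divisors on $\overline M_{g,n}$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibney, Keel and Morrison proved that a divisor on $\overline M_{g,n}$ is nef if it is nef on the one-dimensional strata and on the flag locus, which has dimension $g+n-3$. We replace the flag locus by strata of dimension at most $n+\sqrt g-3$ (for $g\ge25$). This proves the F-conjecture in new cases, including $\overline M_g$ for even $g\le 92$, $\overline M_{g,1}$ for $g\le63$ and $\overline M_{g,2}$ for $g\le48$. Conversely, we amplify Alexeev's counterexample to the F-conjecture and show that strata of dimension less than $n+\log_2(g+1)-C$ never suffice, for a constant $C$. In particular no bounded dimension suffices. For each $g\le13$ our upper bound is attained for a set of $n$ with bounded gaps.

## §0 Introduction and Statement of Results

Mumford asked for the ample cone of $\overline M_{g,n}$. This space is stratified by topological type; our strata are closed. A divisor is *F-nef* if it has non-negative degree on the one-dimensional strata, and the *F-conjecture* predicts that F-nef divisors are nef.

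Let $N=\{1,\dots,n\}$ and let $G$ be a set of $g$ further points. Attaching a nodal rational tail of genus one at each point of $G$ gives a map $\phi:\overline M_{0,G\sqcup N}\to\overline M_{g,n}$, whose image is the *flag locus*. The main theorem of [GKM02] is the following.

**0.1 Theorem** ([GKM02, (0.3)]). *Let $g\ge1$. A divisor $D$ on $\overline M_{g,n}$ is nef iff it is F-nef and $\phi^*D$ is nef.*

The F-conjecture says that the second condition is redundant. Alexeev has shown that it is not: the conjecture fails on $\overline M_{0,n}$ for large $n$, in characteristic zero [Alexeev26a, Corollary 1.2] and in every positive characteristic [Alexeev26b, Corollary 1.3]. So one wants to know how much of the flag locus is needed.

**0.2 Question.** *What is the least $d\geq1$ such that every divisor on $\overline M_{g,n}$ that is nef on all strata of dimension at most $d$ is nef?*

Call this number $\tau(g,n)$, and put $\tau(0,n)=1$ for $n\le4$. The F-conjecture is the statement $\tau=1$. Theorem (0.1) gives $\tau(g,n)\le\max(1,g+n-3)$.

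We work over an algebraically closed field. Statements about $g\ge1$ assume that the characteristic is not $2$, only because we quote [GKM02].

A partition $\lambda$ of $G\sqcup N$ into $|\lambda|\ge4$ blocks defines a map $\phi_\lambda:\overline M_{0,\lambda}\to\overline M_{g,n}$. At the point indexed by a block $I$ it attaches a fixed curve of genus $|I\cap G|$ carrying the markings $I\cap N$; if $I$ is a single marking, nothing is attached. Call $I$ *unmarked* if $I\subset G$. Call a set of positive integers *sum-free* if no element is the sum of two distinct elements. Call $\lambda$ *sum-free* if the sizes of its unmarked blocks are distinct and form a sum-free set.

**0.3 Theorem.** *Let $g\ge1$. A divisor $D$ on $\overline M_{g,n}$ is nef iff it is F-nef and $\phi_\lambda^*D$ is nef for every sum-free $\lambda$.*

Let $s(g)$ be the largest size of a sum-free set with sum at most $g$. A sum-free $\lambda$ has at most $n+s(g)$ blocks. By (3.1), $s(g)$ first reaches $1,2,3,4,5$ at $g=1,3,7,14,24$, and $s(g)=\lfloor\sqrt g\rfloor$ for $g\ge25$. Fedorchuk and Mellit proved the F-conjecture for $\overline M_{0,m}$ with $m\le8$ [FedorchukMellit25, Theorem 1.3]. We deduce:

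**0.4 Corollary.** *The F-conjecture holds on $\overline M_g$ for even $g\le92$, and on $\overline M_{g,n}$ in the following ranges.*

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $g\le$ | 80 | 63 | 48 | 35 | 23 | 13 | 6 | 2 |

The next two theorems show that (0.3) is close to optimal when $n$ is large.

**0.5 Theorem.** *For $g\ge1$,*
$$\tau\bigl(0,\;n+\lfloor\log_2(g+1)\rfloor\bigr)\;\le\;\tau(g,n)\;\le\;\tau\bigl(0,\;n+s(g)\bigr).$$

In positive genus, a divisor that is nef on the boundary is nef, with the trivial exception of $\overline M_{1,1}$ [GKM02, (3.1)]. Let $\mathcal E$ be the set of $m\ge4$ for which this fails on $\overline M_{0,m}$. Thus $m\in\mathcal E$ iff $\tau(0,m)=m-3$.

**0.6 Theorem.** *In every characteristic, $\mathcal E$ is infinite and has bounded gaps. Hence $\tau(0,n)=n-O(1)$.*

**0.7 Corollary.** *There is a constant $C$, depending only on the ground field, such that*
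$$n+\log_2(g+1)-C\;\le\;\tau(g,n)\;\le\;\max\bigl(1,\;n+s(g)-3\bigr).$$
*If $1\le g\le13$, $15\le g\le23$ or $31\le g\le35$, then $\tau(g,n)=\tau(0,n+s(g))$ for all $n$. For these $g$, the F-conjectures for $\overline M_{g,n}$ and $\overline M_{0,n+s(g)}$ are equivalent, and the upper bound is attained whenever $n+s(g)\in\mathcal E$.*

This is immediate from (0.5) and (0.6), since $s(g)=\lfloor\log_2(g+1)\rfloor$ for the listed $g$. So the F-conjecture cannot be repaired by allowing surfaces, or strata of any fixed dimension. For every $d$ and all large $g$, there is a divisor on $\overline M_g$ that is ample on every stratum of dimension at most $d$ and is not nef.

We do not answer (0.2) completely. The order of growth in $g$ is left between $\log g$ and $\sqrt g$; see §6.

The closest earlier work is the following. Keel and McKernan proved the F-conjecture for $\overline M_{0,n}$, $n\le7$ [KeelMcKernan96]. For $\overline M_g$ it was proved for $g\le24$ in [Gibney09], $g\le35$ in [Fedorchuk20] and $g\le44$ in [FedorchukMellit25]. The last two papers show that, in writing a symmetric divisor as an effective sum of boundary divisors on every stratum, one may discard partitions with two equal parts. This leaves about $\sqrt{2g}$ parts. Our proof of (0.3) extends that idea of Fedorchuk.

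According to [Alexeev26a, §1.1], Fedorchuk has since reached $g\le80$, $53$, $36$ for $n=0,1,2$, and the conjecture is otherwise known for $g+n\le8$. We have not seen that work. Since our first column agrees with it, the methods may overlap, and we claim no priority for that column.

Fedorchuk and Mellit also show that every F-nef divisor on $\overline M_{0,m}$ is pulled back from a symmetric F-nef divisor, with a number of points divisible by a product of $m-1$ primes. The lower bound in (0.5) is in the same spirit, with binary digits in place of primes. The proof of (0.6) uses Alexeev's theorems only for the existence of one counterexample.

In §1 we fix notation. Theorem (0.3) is proved in §2, and (0.4) in §3. In §4 we prove (0.5). In §5 we construct new extremal rays from old ones and deduce (0.6). In §6 we state what remains open.

## §1 Notation

Divisors have real coefficients and are taken up to numerical equivalence. For a finite set $P$ we write $\overline M_P=\overline M_{0,P}$.

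Following [Fedorchuk14], we describe divisors by functions. A *split function* is a real function $f$ on the subsets of $P$ with $f(\emptyset)=0$ and $f(I)=f(I^c)$. Put
$$D(f)=\sum_{i\in P}f(\{i\})\,\psi_i-\sum_{\{I,I^c\}}f(I)\,\delta_I ,$$
where the second sum is over the boundary divisors. We use these standard facts; see [Keel92] and [FedorchukMellit25, §2].

* The boundary divisors span the Picard group, so every divisor is some $D(f)$.
* A *cut function* $q(I)=\sum_{i\in I,\,j\notin I}w_{ij}$, with $w_{ij}=w_{ji}$ real, has $D(q)=0$. A split function that depends only on $I\cap S$, where $|S|\le3$, is a cut function.
* Under the forgetful map $\overline M_P\to\overline M_{P'}$, the divisor $D(f)$ pulls back to $D(I\mapsto f(I\cap P'))$.
* A partition $\lambda$ of $P$ with $|\lambda|\ge4$ gives a map $\iota_\lambda:\overline M_\lambda\to\overline M_P$ by attaching fixed rational tails. The pullback of $D(f)$ is given by restricting $f$ to unions of blocks. Numerically $\phi_\lambda=\phi\circ\iota_\lambda$.
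* The degree of $D(f)$ on the one-dimensional stratum with blocks $I,J,K,L$ is
$$f(I)+f(J)+f(K)+f(L)-f(I\cup J)-f(I\cup K)-f(I\cup L).\tag{1.1}$$
This expression vanishes if a block is empty.

Let $A_P\subset\overline{NE}_1(\overline M_P)$ be the closed cone generated by the irreducible curves that meet $M_{0,P}$. A non-zero class in $A_P$ is non-negative on every $\delta_I$ and positive on at least one. Let $B_P$ be the sum of the images of the Mori cones of the boundary divisors.

Images of Mori cones under finite maps are closed, and so are finite sums of closed subcones of a Mori cone. Thus
$$\overline{NE}_1(\overline M_P)=A_P+B_P .$$
A class is *essential* if it spans an extremal ray and is not in $B_P$. It then lies in $A_P$, and is a limit of positive multiples of irreducible curves meeting $M_{0,P}$. By duality, $m\in\mathcal E$ iff $\overline M_{0,m}$ has an essential class. Note that $4\in\mathcal E$.

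**1.2 Lemma.**

1. *The images of the Mori cones of the strata of dimension at most $d$ generate the cone $\sum_{|\lambda|\le d+3}\iota_{\lambda*}\overline{NE}_1(\overline M_\lambda)$.*
2. *Every class in $\overline{NE}_1(\overline M_P)$ is a finite sum of classes $\iota_{\lambda*}\xi$ with $\xi\in A_\lambda$. Every extremal class equals some $\iota_{\lambda*}\xi$ with $\xi$ essential.*
3. *For $n\ge4$, $\tau(0,n)=\max\{m\in\mathcal E:m\le n\}-3$. In particular $\tau(0,n)$ is non-decreasing.*

*Proof.* A stratum is a product of spaces $\overline M_\lambda$, and a curve in it is numerically a sum of curves in the factors. This gives (1). The first part of (2) follows by induction. For the second, write the class as $\iota_{\lambda*}\xi$ with $|\lambda|$ minimal. The map $\iota_{\lambda*}$ is injective, because a forgetful map is a left inverse. So $\xi$ is extremal, and $\xi\notin B_\lambda$ by minimality.

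The inequality $\le$ in (3) follows from (2). Conversely, let $m\le n$ lie in $\mathcal E$. The forgetful map $\overline M_{0,n}\to\overline M_{0,m}$ has a section, and it sends strata of dimension less than $m-3$ into the boundary. So a lift of an essential class is not generated by such strata. ∎

We also need the following fact about curve classes; cf. [DJV13].

**1.3 Lemma.** *Let $\pi:X\to Y$ be a morphism of projective varieties, and let $\xi\in\overline{NE}_1(X)$ satisfy $\pi_*\xi=0$. Then every $\pi$-nef divisor is non-negative on $\xi$. Equivalently, $\xi$ lies in the closed cone generated by the curves in the fibres.*

*Proof.* Let $D$ be $\pi$-nef, and let $H$, $H'$ be ample on $X$, $Y$. For $\epsilon>0$ the divisor $D+\epsilon H+t\pi^*H'$ is ample for $t\gg0$. Hence $(D+\epsilon H)\cdot\xi\ge0$. ∎

## §2 Reduction to sum-free partitions

Let $E=D(f)$ be an $S_g$-invariant divisor on $\overline M_{G\sqcup N}$. By averaging we may take $f$ invariant. For $I\subset G\sqcup N$ and an integer $y$, write $I+y$ for any set obtained from $I$ by adding $y$ points of $G$, or removing $-y$ of them if $y<0$. Write $f(y)$ for the value of $f$ on $y$ points of $G$. Put $E_\lambda=\iota_\lambda^*E$, and $E_\lambda=0$ if $|\lambda|\le3$.

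**2.1 Lemma.** *Suppose $E$ is F-nef and $\lambda$ is not sum-free. Then there are partitions $\lambda^+,\lambda^-$ with fewer blocks than $\lambda$, and forgetful maps $\pi_\pm$, such that*
$$E_\lambda-\tfrac12\pi_+^*E_{\lambda^+}-\tfrac12\pi_-^*E_{\lambda^-}$$
*is an effective sum of boundary divisors.*

*Proof.* There is a set $S$ of two or three unmarked blocks, of sizes $a_i$, and there are signs $\epsilon_i=\pm1$ with $\sum_{i\in S}\epsilon_ia_i=0$. Redistribute the points of these blocks so that the sizes become $(1\pm\epsilon_i)a_i$, and discard the empty blocks. Call the results $\lambda^\pm$. Both signs occur among the $\epsilon_i$, so each of $\lambda^\pm$ has lost a block. Let $\pi_\pm$ forget the lost blocks.

For a union $I$ of blocks of $\lambda$, let $e(I)$ be the sum of the $\epsilon_ia_i$ over the blocks of $S$ contained in $I$. Then $\pi_\pm^*E_{\lambda^\pm}=D(f^\pm)$, where $f^\pm(I)=f(I\pm e(I))$.

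Put $y=|e(I)|$. Since $e(I^c)=-e(I)$, both $I$ and $I^c$ contain at least $y$ points of $G$. So we may apply (1.1) to the partition consisting of $I-y$, $I^c-y$ and two sets of $y$ points of $G$. As $f(I^c-y)=f(I+y)$, we obtain
$$f(I)\le\tfrac12f^+(I)+\tfrac12f^-(I)+q(I),\qquad q(I):=f(y)-\tfrac12f(2y).\tag{2.2}$$

If $I$ is a single block, then either $y=0$ or $I-y$ is empty, so (2.2) is an equality. The split function $q$ depends only on which blocks of $S$ lie in $I$. Since $|S|\le3$, we have $D(q)=0$.

Thus the divisor in the statement is $D(f-\frac12f^+-\frac12f^--q)$. Its $\psi$-coefficients vanish and its boundary coefficients are non-negative. ∎

*Proof of (0.3).* Necessity is clear. For sufficiency put $E=\phi^*D$, which is F-nef. We show by induction on $|\lambda|$ that every $E_\lambda$ is nef.

If $\lambda$ is sum-free, this is the hypothesis. Otherwise $E_\lambda$ is non-negative on $B_\lambda$ by induction and (1.2.1). It is non-negative on $A_\lambda$ by induction and (2.1).

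Taking the partition into single points shows that $E$ is nef. Now (0.1) applies. ∎

## §3 Sum-free sets

Throughout this section $A=\{a_1<\dots<a_k\}$ is sum-free, with sum $\Sigma$. If $u\in A$, then no two elements of $A\setminus\{u\}$ differ by $u$.

**3.1 Lemma.** *The least value of $\Sigma$ is $1,3,7,14,24$ for $k=1,\dots,5$, and $k^2$ for $k\ge6$.*

*Proof.* These values are attained by initial segments of $1,2,4,7,10$ and of the odd numbers.

Suppose $1,2\in A$. Then $a_3\ge4$ and the later gaps are at least $3$, so $\Sigma\ge(3k^2-7k+8)/2$. This is the stated value for $2\le k\le5$, and exceeds $k^2$ for $k\ge6$.

It remains to show that $\Sigma\ge k^2$ when $\{1,2\}\not\subset A$. Each pair $\{x,a_j-x\}$ with $x<a_j/2$ contains at most one element of $A$. Hence $a_j\ge2j-2$.

Suppose $a_j=2h$ with $h=j-1$. Then $h\in A$, so $h\ge2$, and each pair $\{x,2h-x\}$ contains exactly one element of $A$. Let $x\in A$ with $x<h$. Then $x+h\notin A$, so $h-x\in A$, and this forces $x=h/2$. The case $h=2$ is excluded by assumption. If $h\ge4$, then $h+1$ and $3h/2+1$ lie in $A$ and differ by $h/2$, which is impossible. So no such $x$ exists, and
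$$\{a_1,\dots,a_j\}=\{h,\dots,2h\}.$$
The sum of this set is $3h(h+1)/2\ge j^2$.

Apply this to the last $j$ with $a_j=2j-2$, if there is one. All later terms satisfy $a_i\ge2i-1$, so $\Sigma\ge k^2$. ∎

**3.2 Lemma.** *If $k=9$ and $\Sigma$ is even, then $\Sigma\ge94$.*

*Proof.* Suppose $\Sigma\le92$, and put $u=a_1$, $v=a_2$. Any $2u$ consecutive integers contain at most $u$ elements of $A\setminus\{u\}$. Therefore
$$\Sigma\ge u+\sum_{i=0}^7\bigl(v+i+u\lfloor i/u\rfloor\bigr).$$
This leaves
$$(u,v)=(1,2),\ (1,3),\ (1,4),\ (2,3),\ (2,4),\ (3,4),\ (3,5),\ (4,5).$$
The case $(1,2)$ gives $\Sigma\ge94$ by the proof of (3.1). In the case $(3,5)$ the bound is $92$, and equality would put $5$, $6$ and $11$ in $A$.

For distinct $p,q\in A$, join two integers if they differ by $p$ or $q$. Any $p+q$ consecutive integers then form a union of cycles, which $A\setminus\{p,q\}$ meets in an independent set. This gives the spacing rules in the table below. Together with the exclusion of sums of the initial elements, they give the termwise lower bounds shown. Within each group of rows, the cases are distinguished by the length of the initial run of consecutive integers.

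| $A$ begins | spacing | lower bounds for $a_1,\dots,a_9$ | sum |
|---|---|---|---|
| $1,4$ | $a_{i+1}\ge a_i+2$, $a_{i+2}\ge a_i+5$ $(i\ge3)$ | 1,4,6,8,11,13,16,18,21 | 98 |
| $2,4$ | $a_{i+2}\ge a_i+6$ $(i\ge3)$ | 2,4,5,6,11,12,17,18,23 | 98 |
| $2,3$, not $4$ | $a_{i+2}\ge a_i+5$ $(i\ge3)$ | 2,3,6,7,11,12,16,17,21 | 95 |
| $2,3,4$ | $a_{i+2}\ge a_i+6$ $(i\ge4)$ | 2,3,4,8,9,14,15,20,21 | 96 |
| $3,4$, not $5$ | $a_{i+3}\ge a_i+7$ $(i\ge3)$ | 3,4,6,8,9,13,15,16,20 | 94 |
| $3,4,5$, not $6$ | the same | 3,4,5,10,11,12,17,18,19 | 99 |
| $3,4,5,6$ | the same | 3,4,5,6,12,13,14,19,20 | 96 |
| $4,5$, not $6$ | $a_{i+4}\ge a_i+9$ $(i\ge3)$ | 4,5,7,8,10,11,16,17,19 | 97 |
| $4,5,6$, not $7$ | the same | 4,5,6,8,12,13,15,17,21 | 101 |
| $4,5,6,7$ | $8$ and $14$ are not both in $A$ | 4,5,6,7,8,15,16,17,18 | 96 |

There remains $(u,v)=(1,3)$. All gaps are then at least $2$. If $a_3=6$, the later elements do not differ by $1$, $3$ or $6$, so $a_{i+3}\ge a_i+8$ for $i\ge4$. The lower bounds $1,3,6,8,10,12,16,18,20$ have sum $94$.

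Otherwise let $a_j$ be the first even element; it exists because $\Sigma$ is even. The gap before it is odd and at least $5$, so $a_j\ge2j+2$. No two of the $j-1$ odd elements below $a_j$ add up to $a_j$, so $a_j\ge4j-6$. Hence
$$\Sigma\ge81+(10-j)\max(3,2j-5)\ge94\qquad(3\le j\le9).\qquad∎$$

*Proof of (0.4).* By (0.3) and the F-conjecture for $\overline M_{0,m}$, $m\le8$, it suffices that every sum-free $\lambda$ have at most eight blocks. In the ranges of the table, $n+s(g)\le8$ by (3.1). If $n=0$, the block sizes add up to exactly $g$. For even $g\le92$, nine blocks are excluded by (3.2), and ten or more by (3.1). ∎

## §4 Comparison with genus zero

In this section we prove (0.5). We first check that only strata of flag type matter in (0.2).

**4.1 Lemma.** *Let $D$ be an F-nef divisor on $\overline M_{g,n}$. Then $D$ is nef on all strata of dimension at most $d$ iff $\phi_\lambda^*D$ is nef whenever $|\lambda|\le d+3$.*

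*Proof.* If the attached curves are maximally degenerate, the image of $\phi_\lambda$ is a stratum of dimension $|\lambda|-3$. This gives one direction.

For the other, the product decomposition [GKM02, (1.1), (1.2)] reduces us to one factor $\overline M_{\gamma,m}$ of a stratum, with the other factors held fixed. Here $\gamma+m\le d+3$. The $m$ points fall into classes. A class is a marking, the two branches of a node of the moving component, or the set of points at which a connected component $Z$ of the fixed part is attached.

Moving $Z$ in its moduli space does not change the pullback of $D$. If $Z$ is attached at $a\ge2$ points, move it to a rational curve through these points with at most one further special point, which carries all the genus and markings of $Z$.

Our map now factors through a map $\overline M_{g',n'}\to\overline M_{g,n}$ that attaches fixed curves at single points. Here $g'=\gamma+\sum(a-1)$, summed over the classes, where $a$ is the size of the class, and $n'$ is at most the number of classes. So $g'+n'\le\gamma+m\le d+3$.

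The pullback of $D$ to $\overline M_{g',n'}$ is F-nef. Its further pullback to $\overline M_{0,g'+n'}$ is some $\phi_\lambda^*D$ with $|\lambda|=g'+n'$, and so is nef. By (0.1), or trivially if $g'=0$, the pullback to $\overline M_{g',n'}$ is nef. ∎

The divisors in the next lemma come from GIT quotients of $(\mathbb P^1)^P$; cf. [AlexeevSwinarski08].

**4.2 Lemma.** *Let $x_i>0$ $(i\in P)$ have sum $1$, and put $x_I=\sum_{i\in I}x_i$ and $f(I)=-\min(x_I,1-x_I)$. If some $x_i\ge\frac12$, then $D(f)=0$. Otherwise $D(f)$ is positive on $A_P\setminus\{0\}$.*

*Proof.* If $x_i\ge\frac12$, then $f(I)=-x_I$ for $i\notin I$, and this is a cut function.

Otherwise $(x_i)$ lies in the interior of the cone spanned by the vectors $e_i+e_j$, $i\neq j$. So there are $w_{ij}=w_{ji}>0$ with $\sum_{j\neq i}w_{ij}=x_i$. The associated cut function $q$ equals $-f$ on single points. It is strictly less than $-f$ when $|I|,|I^c|\ge2$. So $D(f)=D(f+q)$ is a sum of all the boundary divisors with positive coefficients. ∎

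*Proof of (0.5).* For the upper bound let $d=\tau(0,n+s(g))$, and let $D$ be nef on the strata of dimension at most $d$. If $\lambda$ is sum-free, then $\tau(0,|\lambda|)\le d$. By (4.1) and (1.2.1), $\phi_\lambda^*D$ is nef on the strata of $\overline M_\lambda$ of dimension at most $d$. So it is nef, and $D$ is nef by (0.3).

For the lower bound let $d=\tau(g,n)$ and $k=\lfloor\log_2(g+1)\rfloor$. Put $r=n+k$ if $n\ge1$, and $r=\lfloor\log_2(g+2)\rfloor\ge k$ if $n=0$. We show that $\tau(0,r)\le d$, and may assume $r\ge5$.

*Step 1: passing to the flag locus.* By [GKM02, (4.7)], every $S_g$-invariant divisor on $\overline M_{G\sqcup N}$ is a pullback by $\phi$. Moreover there is a divisor $L$ with $\phi^*L=0$ that is positive on every one-dimensional stratum not numerically equivalent to one in the flag locus.

Let $E$ be invariant, with $E_\lambda$ nef for all $|\lambda|\le d+3$. Adding a large multiple of $L$ to any extension of $E$, we get an F-nef divisor $D$ with $\phi^*D=E$. By (4.1) and the definition of $d$, the divisor $D$ is nef. Hence $E$ is nef.

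We dualize this statement and use (1.2.2). The cones involved remain closed when paired only with invariant divisors, because there is an invariant ample divisor. Thus for any partition $\lambda_0$ and any $\gamma\in\overline{NE}_1(\overline M_{\lambda_0})$, there are finitely many partitions $\lambda_t$ $(t\ge1)$ with $|\lambda_t|\le d+3$, and non-zero classes $\xi_t\in A_{\lambda_t}$, such that
$$E_{\lambda_0}\cdot\gamma=\sum_{t\ge1}E_{\lambda_t}\cdot\xi_t\qquad\text{for all invariant }E.\tag{4.3}$$

*Step 2: weights.* Let $M=2^r-1$. We choose $\lambda_0$, and give the blocks of every $\lambda_t$ $(t\ge0)$ positive integer weights $w_i$ with sum $M$, so that:

* (a) the weights of $\lambda_0$ are $1,2,4,\dots,2^{r-1}$;
* (b) for every even function $u$ on $\mathbb Z/M$ with $u(0)=0$, there is an invariant divisor $E^u$ whose pullback to each $\overline M_{\lambda_t}$ is $D(I\mapsto u(w_I))$.

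Suppose $n\ge1$. Give each point of $G$ weight $1$, and the marking $j<n$ weight $2^{k+j-1}$. Give the marking $n$ the remaining weight $2^{r-1}+2^k-1-g$, which is positive. Let $\lambda_0$ consist of unmarked blocks of sizes $1,2,\dots,2^{k-1}$, the single markings $j<n$, and one block containing everything else. Take $E^u=D(I\mapsto u(w_I))$.

Suppose $n=0$, so that $2^r-2\le g\le2^{r+1}-3$. Let $\lambda_0$ have blocks of sizes $1,2,\dots,2^{r-2}$ and one further block, whose size is then at least $g/2$. Apply (4.3) and (4.2) to $D(I\mapsto-\min(|I|,g-|I|))$. The left side vanishes, so every $\lambda_t$ has a block of size at least $g/2$. Weight the other blocks by their sizes, which total at most $\lfloor g/2\rfloor<M$. Give the large block the remaining weight. Take $E^u=D\bigl(I\mapsto u(\min(|I|,g-|I|))\bigr)$.

*Step 3: the weights have disjoint binary digits.* For $j\ge0$ let $x_i^{(j)}$ be the fractional part of $2^jw_i/M$. Since $M$ is odd, it is never $0$ or $\frac12$. We claim that for every $t$ and $j$,
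$$\sum_ix_i^{(j)}=1,\qquad\text{and exactly one }x_i^{(j)}\text{ exceeds }\tfrac12 .$$

For $t=0$ this follows from (a). For $t\ge1$ we use induction on $j$. The sum is $1$ for $j=0$. Suppose it is $1$ for a given $j$ and all $t$, and put $u(w)=-\operatorname{dist}(2^jw/M,\mathbb Z)$. Then each $E^u_{\lambda_t}$ is the divisor of (4.2) for the numbers $x_i^{(j)}$. The left side of (4.3) is zero, so each $\lambda_t$ has some $x_i^{(j)}>\frac12$. This index is unique, and doubling gives $\sum_i x_i^{(j+1)}=1$. The claim follows.

Multiplication by $2$ modulo $M$ rotates the $r$ binary digits. So the claim says that each digit equals $1$ in exactly one weight of $\lambda_t$. Thus $\lambda_t$ determines a partition $\mu_t$ of the $r$ digits, with $|\mu_t|=|\lambda_t|$.

*Step 4: conclusion.* Identify $\overline M_{\lambda_0}$ with $\overline M_{0,r}$, labelling its points by the digits. Let $D(f)$ be a divisor on it that is nef on the strata of dimension at most $d$. For $0\le w<M$, let $u(w)$ be the value of $f$ on the set of non-zero digits of $w$. This function is even, because $M-w$ has the complementary digits.

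Then $E^u_{\lambda_0}=D(f)$, and $E^u_{\lambda_t}=\iota_{\mu_t}^*D(f)$ is nef for $t\ge1$. By (4.3), $D(f)\cdot\gamma\ge0$. As $\gamma$ was arbitrary, $D(f)$ is nef. ∎

## §5 New extremal rays from old

In this section we prove (0.6). The characteristic is arbitrary.

For a four-element set $Q\subset P$ and a curve class $\xi$, let $h_\xi(Q)$ be the degree of $\xi$ over $\overline M_Q\cong\mathbb P^1$. For any two points $i,j\in Q$,
$$h_\xi(Q)=\sum_{I\cap Q=\{i,j\}}\delta_I\cdot\xi .\tag{5.1}$$
So a class in $A_P$ is bounded in terms of its degrees $h_\xi(Q)$, and is zero if they all vanish.

**5.2 Lemma.** *Let $Y\to\overline M_P$ be a map from a smooth projective curve whose image meets $M_{0,P}$. Let $W\to Y$ be a $\mathbb P^1$-bundle with the same generic fibre as the induced family, and let $\sigma_x$ $(x\in P)$ be its marked sections. Then*
$$h_Y(Q)\le\tfrac12\sum_{x\in Q}\sigma_x^2,$$
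*with equality if no three of these four sections meet. Consequently, for $\xi\in A_P$ and distinct $a,b,c\in P$,*
$$h_\xi(Q)\le\sum_{x\in Q\setminus\{a,b,c\}}h_\xi(a,b,c,x).\tag{5.3}$$

*Proof.* On a ruled surface $\sigma_i\cdot\sigma_j=\frac12(\sigma_i^2+\sigma_j^2)$. Let $(ij)$ denote the determinant that vanishes where $\sigma_i$ and $\sigma_j$ meet. The cross-ratio is $(ij)(kl)/(ik)(jl)$, a ratio of two sections of a line bundle of degree $\frac12\sum_{x\in Q}\sigma_x^2$. At a common zero of numerator and denominator, three of the four sections meet. This proves the first statement.

For (5.3), take $W=Y\times\mathbb P^1$ with $\sigma_a,\sigma_b,\sigma_c$ constant. These three have square zero, and the others have $\sigma_x^2=2h_Y(a,b,c,x)$. Now pass to sums and limits. ∎

Call an essential class $\alpha$ *uniform* if all its non-zero degrees $h_\alpha(Q)$ are equal. We enlarge essential classes in two different ways, according to whether a non-uniform one exists.

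**5.4 Proposition.** *Suppose $\overline M_R$ has an essential class $\alpha$ that is not uniform. Then for every $m\in\mathcal E$ there is $m'\in\mathcal E$ with $m<m'\le m+|R|-4$.*

*Proof.* Let $\beta$ be essential on $\overline M_P$, with $|P|=m$. Choose $Q\subset P$ with $h_\beta(Q)$ maximal. Identify $Q$ with a four-element subset of $R$ such that
$$0<h_\alpha(Q)<h_\alpha(Q')$$
for some $Q'\subset R$. Form $P\cup R$ with $P\cap R=Q$. Let $p,p'$ be the forgetful maps from $\overline M_{P\cup R}$ to $\overline M_P$ and $\overline M_R$.

We first construct $\xi\in\overline{NE}_1(\overline M_{P\cup R})$ with
$$p_*\xi=\beta/h_\beta(Q),\qquad p'_*\xi=\alpha/h_\alpha(Q).$$
Take sequences of irreducible curves meeting the interiors whose rays converge to those of $\beta$ and $\alpha$. Eventually they dominate $\overline M_Q$. For each pair of curves, let $Y$ be a smooth curve covering both, compatibly over $\overline M_Q$.

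Place three points $a,b,c$ of $Q$ at $0,1,\infty$. Every point of $P\cup R$ then becomes a map $Y\to\mathbb P^1$. Grouping equal maps gives a partition $\lambda$ of $P\cup R$, and a map $Y\to\overline M_\lambda$ whose image meets the interior. Its composite with $\iota_\lambda$ lifts both given curves.

Divide the class of $Y$ by its degree over $\overline M_Q$. Each degree $h(a,b,c,x)$ is computed on $\overline M_P$ or on $\overline M_R$, and so stays bounded along the sequence. By (5.3) and (5.1), the classes stay bounded. Any limit point is a class $\xi$ as required.

Write $\xi$ as a sum of extremal classes. Since $\beta$ and $\alpha$ are extremal, each summand projects to non-negative multiples of $\beta$ and $\alpha$. Choose a summand of positive degree over $\overline M_Q$. Both its projections are then non-zero. By (1.2.2) it equals $\iota_{\mu*}\eta$ with $\eta$ essential, so $|\mu|\in\mathcal E$.

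No block of $\mu$ contains two points of $P$. Otherwise $p\circ\iota_\mu$ would be constant or would map into the boundary, whereas $\beta\notin B_P$. Likewise no block contains two points of $R$. Thus $m\le|\mu|\le m+|R|-4$.

Suppose $|\mu|=m$. Then the blocks of $\mu$ are indexed by $P$, and $\eta$ is a multiple of $\beta$. The four points of $Q'$ lie in distinct blocks, indexed by some $Q''\subset P$. Hence
$$h_\beta(Q'')/h_\beta(Q)=h_\alpha(Q')/h_\alpha(Q)>1 .$$
This contradicts the choice of $Q$. ∎

**5.5 Lemma.** *Let $\alpha$ be a uniform essential class on $\overline M_P$, with $|P|\ge5$. Then there is a five-element set $T\subset P$ with $h_\alpha(Q)>0$ for every $Q\subset T$.*

*Proof.* Let $h$ be the common non-zero degree, and choose $Q=\{a,b,c,d\}$ of degree $h$. Suppose there is no such $T$. Then each $x\notin Q$ forms a quadruple of degree zero with some three points of $Q$.

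Suppose first that the same three points $a,b,c$ work for all $x$. By (5.3), all quadruples in $P\setminus\{d\}$ have degree zero. So $\alpha$ is killed by the map forgetting $d$. The singular fibres of this map lie in the boundary, and the smooth fibres are numerically equivalent to them. By (1.3), $\alpha\in B_P$, a contradiction.

Otherwise, after relabelling, there are distinct $x,y\notin Q$ with
$$h_\alpha(a,b,c,x)=h_\alpha(a,b,d,y)=0 .$$
Let $\delta_I\cdot\alpha>0$, where $I\cap Q$ is $\{a,c\}$ or $\{b,c\}$. By (5.1), $I$ cannot contain exactly two points of either of these two quadruples. This forces $x\in I$ and $y\notin I$.

Each of the two possibilities for $I\cap Q$ has total weight $h$ in (5.1). So $h_\alpha(c,x,d,y)\ge2h$, contrary to uniformity. ∎

**5.6 Proposition.** *If $\overline M_P$ has a uniform essential class $\alpha$ and $|P|\ge5$, then $|P|+1\in\mathcal E$.*

*Proof.* Take $T$ as in (5.5), and let $h$ be the common non-zero degree.

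The surface $\overline M_T$ is the quotient, by the free action of $\mathrm{PGL}_2$, of the space of five points on $\mathbb P^1$ with no three equal. It therefore carries a $\mathbb P^1$-bundle with five sections, no three of which meet. The universal curve maps onto this bundle by contracting the tails with two marked points; see [Hassett03].

Let $W\to\overline M_P$ be the pullback of the bundle. Let $\pi:\overline M_{P\cup\{*\}}\to\overline M_P$ be the universal curve, with sections $s_x$ $(x\in P)$, and let $c:\overline M_{P\cup\{*\}}\to W$ be the induced map. Put
$$\Psi=-c^*K_{W/\overline M_P},\qquad d_x=\Psi\cdot s_{x*}\alpha .$$
The divisor $\Psi$ is $\pi$-nef.

*All $d_x$ are positive.* For a curve $Y$ meeting the interior, adjunction gives $\Psi\cdot s_{x*}Y=\sigma_x^2$ on the ruled surface $W_Y$. So (5.2) gives, in the limit,
$$2h_\alpha(Q)\le\sum_{x\in Q}d_x,$$
with equality for $Q\subset T$. The five equalities give $d_i=h/2$ for $i\in T$.

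Let $x\notin T$, and take four points $i,j,k,l\in T$. By (5.3),
$$h=h_\alpha(i,j,k,l)\le h_\alpha(i,j,x,k)+h_\alpha(i,j,x,l).$$
So $x$ forms a quadruple of degree $h$ with three points of $T$. Hence $d_x\ge2h-3h/2>0$.

*There is a lift of $\alpha$ on which $\Psi$ vanishes.* Define a curve class $\xi$ by $D\cdot\xi=\pi_*(D\cdot\Psi)\cdot\alpha$ for all divisors $D$.

Replace $\alpha$ for a moment by a curve $Y$ meeting the interior. The resulting class is the image of the restriction of $\Psi$ to the irreducible surface over $Y$. This restriction is the birational pullback of $-K_{W_Y/Y}$, which has square $0$ and degree $2$ on the fibres. Adding any positive multiple of a fibre makes it big, so it is a limit of effective classes. Passing to the limit, we obtain
$$\xi\in\overline{NE}_1(\overline M_{P\cup\{*\}}),\qquad\pi_*\xi=2\alpha,\qquad\Psi\cdot\xi=0 .$$

*Some summand of $\xi$ is essential.* Write $\xi$ as a sum of extremal classes. Each projects to a non-negative multiple of $\alpha$. Those that project to zero are non-negative on $\Psi$, by (1.3). So some summand $\eta$ satisfies $\pi_*\eta=t\alpha$ with $t>0$, and $\Psi\cdot\eta\le0$.

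Suppose $\eta$ is not essential. Being extremal, it comes from a single boundary divisor. That divisor does not map into the boundary of $\overline M_P$, since $\alpha\notin B_P$. So it is the image of a section $s_x$, and $\eta=t\,s_{x*}\alpha$. Then $\Psi\cdot\eta=td_x>0$, a contradiction. ∎

*Proof of (0.6).* By Alexeev's theorems, $\tau(0,n)>1$ for some $n$. By (1.2.3), $\mathcal E$ contains some $m\ge5$.

If some essential class is not uniform, then (5.4) shows that $\mathcal E$ is infinite with bounded gaps. If all essential classes are uniform, then (5.6) shows that $\mathcal E$ contains every integer $\ge m$. The last assertion follows from (1.2.3). ∎

## §6 What remains open

For fixed $g$, Corollary (0.7) determines $\tau(g,n)$ up to a bounded error. We have not proved that the error eventually disappears, even in genus zero. Proposition (5.4) adds a bounded number of points, but does not control how many.

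**6.1 Question.** *Does $\mathcal E$ contain every sufficiently large integer?*

A positive answer would give $\tau(g,n)=n+s(g)-3$ for all large $n$, for each genus listed in (0.7).

The larger gap is in the dependence on $g$.

**6.2 Question.** *What is the order of growth of $\tau(g,0)$?*

We have shown that it lies between $\log_2g-O(1)$ and $\sqrt g$. Suppose (2.1) held for every relation $\sum\pm a_i=0$ among the unmarked blocks. Then only partitions with distinct subset sums would remain, and the order would be $\log g$. Our proof does not extend this far: for a relation with four or more terms, the function $q$ in (2.2) need not be a cut function.

## References

[Alexeev26a] V. Alexeev, *The F-conjecture is false*, arXiv:2612.44920.

[Alexeev26b] V. Alexeev, *Counterexamples to the F-conjecture in positive characteristic*, arXiv:2612.44928.

[AlexeevSwinarski08] V. Alexeev and D. Swinarski, *Nef divisors on $\overline M_{0,n}$ from GIT*, arXiv:0812.0778.

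[DJV13] O. Debarre, Z. Jiang and C. Voisin, *Pseudo-effective classes and pushforwards*, Pure Appl. Math. Q. **9** (2013), 643–664.

[Fedorchuk14] M. Fedorchuk, *Semiampleness criteria for divisors on $\overline M_{0,n}$*, arXiv:1407.7839.

[Fedorchuk20] M. Fedorchuk, *Symmetric F-conjecture for $g\le35$*, arXiv:2007.13457.

[FedorchukMellit25] M. Fedorchuk and A. Mellit, *Symmetric and non-symmetric F-conjectures are equivalent*, arXiv:2507.12434.

[Gibney09] A. Gibney, *Numerical criteria for divisors on $\overline M_g$ to be ample*, Compos. Math. **145** (2009), 1227–1248.

[GKM02] A. Gibney, S. Keel and I. Morrison, *Towards the ample cone of $\overline M_{g,n}$*, J. Amer. Math. Soc. **15** (2002), 273–294.

[Hassett03] B. Hassett, *Moduli spaces of weighted pointed stable curves*, Adv. Math. **173** (2003), 316–352.

[Keel92] S. Keel, *Intersection theory of moduli space of stable $N$-pointed curves of genus zero*, Trans. Amer. Math. Soc. **330** (1992), 545–574.

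[KeelMcKernan96] S. Keel and J. McKernan, *Contractible extremal rays on $\overline M_{0,n}$*, preprint (1996); in Handbook of Moduli, Vol. II, International Press, 2013.
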